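\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Theorem}

\title[Corestrictions of characters and Grunwald--Wang]
{Corestrictions of characters and the weak Grunwald--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

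\begin{abstract}
Abelian extensions of finitely many completions of a number field are
always realized by one global abelian extension, provided that its
Galois group is not prescribed. The same is known over any field whose
$2$-power cyclotomic extensions are cyclic. We show that it is false for
general fields, and we compute the obstruction. In particular, $\Q(t)$
has a discrete valuation for which the maximal abelian extension of the
completion has infinite degree over the subfield generated by the global
abelian extensions.

We also determine the number fields $k$ for which the statement holds
over $k(t)$, and the fields $k$ for which it holds over every extension
of $k$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Grunwald, Hasse and Wang, characters of finite order given
at finitely many places of a number field are the local components of a
single global character. Wang discovered that the order of the global
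character cannot always be prescribed \cite{Wang48}, but twice the
expected order always suffices (see \cite{Wang50} and
\cite[chapter X]{AT}). In this paper we decide whether this weak form of
the theorem, with no condition on the order, remains true over arbitrary
fields. It does not, even over $\Q(t)$ (theorem \ref{Qt_thm}). The
obstruction measures how far a character is from being a corestriction
(theorems \ref{W_thm} and \ref{approx_thm}).

For a field $F$, let $X(F) = H^1(F, \Q/\Z)$ be the group of characters of
the absolute Galois group. Let us say that a field $K$ has the \emph{weak
Grunwald--Wang property} if the restriction map
\[X(K) \to \prod_{v \in \Sigma} X(K_v)\]
is surjective for every finite set $\Sigma$ of pairwise inequivalent
nontrivial absolute values of $K$. Here $K_v$ is the completion. For a
single $v$, surjectivity says exactly that $K_v^{\ab} = K_v K^{\ab}$.

The Grunwald--Wang theorem was extended beyond number fields by Miki
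\cite{Miki}, Saltman \cite{Sal} and Lorenz and Roquette \cite{LR}; see
\cite{CTS} for an approach through flasque tori. These results show that
local characters of order dividing $n$ come from a global character of
order dividing $n$ if $K(\mu_{2^j})/K$ is cyclic, where $2^j$ is the
largest power of $2$ dividing $n$. Call a field $F$ \emph{special} if
$F(\mu_{2^j})/F$ is noncyclic for some $j$. Thus fields which are not
special, including all fields of positive characteristic, have the weak
Grunwald--Wang property.

For special fields, such as the rational function fields over $\Q$, the
question has to our knowledge remained open. Wang's example, and the
lifting obstruction which Saltman derives from it, concern a fixed Galois
group, and the example disappears when the group is enlarged. We prove
the following.

\begin{thm*}[\ref{Qt_thm}]
Let $K = \Q(t)$ and $h = (t^2 - 2)/4$, and let $v$ be the discrete
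valuation of $K$ given on polynomials by
\[v\Big(\sum_j (a_j + b_j t) h^j\Big) =
\min_j \big\{ v_2(a_j), \ v_2(b_j) + \tfrac12 \big\}
\qquad (a_j, b_j \in \Q).\]
Then the cokernel of $X(K) \to X(K_v)$ is isomorphic to the group of
square classes of the rational function field $\FF_2(s)$. In particular,
$K_v^{\ab}$ has infinite degree over $K_v K^{\ab}$.
\end{thm*}

Over an arbitrary number field of constants one has the following
criterion.

\begin{thm*}[\ref{line_thm}]
Let $k$ be a number field. Then $k(t)$ has the weak Grunwald--Wang
property if and only if no completion of $k$ is special.
\end{thm*}

These counterexamples use residue characteristic $2$. In three variables
there are others, with residue characteristic $0$, and they exist over
every special field of constants.

\begin{thm*}[\ref{three_thm}]
For a field $k$ of characteristic $0$, the following are equivalent:
\begin{enumerate}
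\item every extension of $k$ has the weak Grunwald--Wang property;
\item the rational function field $k(x,y,z)$ has this property;
\item $k$ is not special.
\end{enumerate}
\end{thm*}

\begin{example}[$k = \Q$] \label{octic_example}
Let $S$ be the surface $y^2 + z^2 = x^4 - 4$. The proof of theorem
\ref{three_thm} gives a cyclic extension of $\Q(S)$ of degree $8$ which
is not contained in the residue field, at a divisor above $S$, of any
abelian extension of $\Q(x,y,z)$. By the results quoted above, $8$ is the
smallest degree for which this can happen.
\end{example}

\begin{example}[$k = \Q(\sqrt 7)$]
This field is special, but none of its completions is, since
$\Q_2(\sqrt 7) = \Q_2(\sqrt{-1})$. So $k(t)$ has the weak Grunwald--Wang
property and $k(x,y,z)$ does not.
\end{example}

To describe the obstruction, let $W(F)$ be the quotient of $X(F)$ by the
quadratic characters and the corestrictions from the \'etale algebra
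$F[T]/(T^2+1)$. This group is killed by $2$.

\begin{thm*}[\ref{W_thm}, \ref{approx_thm}]
Let $K$ be a field of characteristic $0$ and let $\Sigma$ be as above.
The maps
\[X(K) \to \prod_{v \in \Sigma} X(K_v) \qquad \text{and} \qquad
W(K) \to \prod_{v \in \Sigma} W(K_v)\]
have isomorphic cokernels. If a field $F$ of characteristic $0$ is not
special, then $W(F) = 0$. If it is special, then
\[W(F) \cong \big(F_+^*/N_{E/F_+} E^*\big)^{\Gal(F_+/F)} \big/ F^*,\]
where $E = F(\mu_{2^\infty})$ and $F_+$ is generated over $F$ by the
elements $\zeta + \zeta^{-1}$ with $\zeta \in \mu_{2^\infty}$.
\end{thm*}

One case is left undecided by theorems \ref{line_thm} and
\ref{three_thm}. If $k$ is a special number field with no special
completion, we do not know whether $k(x,y)$ has the weak Grunwald--Wang
property.

\section{Preliminaries}

From now on all fields have characteristic $0$. We begin by fixing
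notation for cyclotomic extensions and by relating the group $W(F)$ to
Kummer theory.

\subsection{Cyclotomic extensions} \label{cyclo}

Write $\mu = \mu_{2^\infty}$, and regard $\Gamma = \Gal(F(\mu)/F)$ as a
closed subgroup of $\Z_2^* = \{\pm 1\} \times (1 + 4\Z_2)$. There are
three possibilities. If $-1 \notin \Gamma$, then $\Gamma$ embeds in
$\Z_2^*/\{\pm 1\}$, so it is procyclic and torsion free. If $-1 \in
\Gamma$, then either $\Gamma = \{\pm 1\}$, or
\[\Gamma = \{\pm 1\} \times (1 + q\Z_2)\]
for some power $q \geq 4$ of $2$. The last case is the one in which $F$
is special.

For $F$ special, we let $c$ and $\gamma$ be the elements $-1$ and $1 + q$
of $\Gamma$. We put $E = F(\mu)$ and let $F_+$ be the fixed field of $c$.
Then $E = F_+(i)$, where $i^2 = -1$, and both $F_+/F$ and $E/F(i)$ are
$\Z_2$-extensions with topological generator $\gamma$. We write $N(e) = e
\cdot c(e)$ for $e \in E$, and set
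\[B(F) = F_+^*/N(E^*).\]

\subsection{Kummer characters}

For an \'etale $F$-algebra $L = \prod L_j$ we set $X(L) = \prod X(L_j)$,
and we let $\cores_{L/F}$ be the sum of the corestrictions of the
factors. With this convention, corestriction commutes with arbitrary
extension of the ground field. Let $F[i] = F[T]/(T^2+1)$, and let $(f)$
denote the quadratic character attached to $f \in F^*$.

\begin{defn}
We let $X_0(F)$ be the subgroup of $X(F)$ generated by $\cores_{F[i]/F}
X(F[i])$ and the characters $(f)$ for $f \in F^*$. We set $W(F) =
X(F)/X_0(F)$.
\end{defn}

A field extension $F'/F$ induces a map $W(F) \to W(F')$. Restricting to
$F[i]$ and corestricting shows that $2X(F) \subset X_0(F)$, so $W(F)$ is
killed by $2$.

Let $L$ be an \'etale $F$-algebra, let $m : \mu_n \to \Q/\Z$ be a
homomorphism of Galois modules over $L$, and let $f \in L^*$. We write
$[m, f] \in X(L)$ for the image under $m$ of the class of $f$ in $H^1(L,
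\mu_n)$, and call it a \emph{Kummer character}. When $L$ is a field we
may replace $\mu_n$ by a quotient and assume that $m$ is injective, in
which case $\mu_n \subset L$. If $m$ is defined over $L$ and $L'/L$ is
\'etale, the projection formula reads
\begin{equation} \label{projection}
\cores_{L'/L} [m, f] = [m, N_{L'/L} f] \qquad (f \in L'^*).
\end{equation}

The isogeny in the next proof is the one which underlies the
constructions of cyclic extensions in \cite{Miki} and \cite{Sal}.

\begin{lem} \label{torsion_free}
Let $p$ be a prime such that $\Gal(F(\mu_{p^\infty})/F)$ is torsion free.
Then every character of $F$ of $p$-power order is the corestriction of a
Kummer character.
\end{lem}
\begin{proof}
If the group is trivial, this is Kummer theory. Otherwise it is an open
subgroup of $\Z_p^*$ isomorphic to $\Z_p$, and is topologically generated
by an integer $r > 1$ with $r \equiv 1 \bmod p$. Let $L/F$ be the
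subextension whose degree is a given power $e$ of $p$, let $\sigma$ be
the image of $r$ in $G = \Gal(L/F)$, and let $n$ be the $p$-part of $M =
r^e - 1$. Then $\mu_n \subset L$, and $\sigma$ acts on $\mu_n$ by $r$. As
$n$ tends to infinity with $e$, it suffices to treat the elements of
$H^1(F, \Z/n)$.

The torus $T = R_{L/F} \Gm$ has character module $\Z[G]$. Multiplication
by $r - \sigma$ and by $\sum_{j=0}^{e-1} r^j \sigma^{e-1-j}$ on this
module define isogenies $\phi$ and $\phi'$ of $T$ with $\phi \phi' = M$.
The character module of $\ker \phi$ is $\Z/M$, with $\sigma$ acting by
$r$. Its $p$-primary part is isomorphic to $\mu_n$, so the $p$-primary
part of $\ker \phi$ is the constant group $\Z/n$.

Since $H^1(F, T) = 0$, the connecting map $T(F) \to H^1(F, \ker \phi)$ is
surjective. It factors through the map $H^1(F, T[M]) \to H^1(F, \ker
\phi)$ induced by $\phi'$. Taking $p$-primary parts, we obtain a map of
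Galois modules $\Ind_{L/F} \mu_n = T[n] \to \Z/n$ which is surjective on
$H^1$. By Frobenius reciprocity, this map is obtained by inducing a
homomorphism $m : \mu_n \to \Z/n$ over $L$ and composing with the trace
$\Ind_{L/F} \Z/n \to \Z/n$. Its effect on $H^1$ is therefore $f \mapsto
\cores_{L/F} [m, f]$.
\end{proof}

\begin{prop} \label{kummer_prop}
The group $X_0(F)$ is generated by the corestrictions of the Kummer
characters of \'etale $F$-algebras.
\end{prop}
\begin{proof}
Let $X_1(F)$ be the group generated by these corestrictions. To see that
$\cores_{L/F}[m,f] \in X_0(F)$, we may assume that $L$ is a field, $n$ is
a prime power, and $m$ is injective on $\mu_n$. If $n$ is odd, the
character lies in $2X(F)$. If $n = 2$, it is quadratic. If $4 \mid n$,
then $i \in L$, and the corestriction factors through $F[i]$.

Conversely, quadratic characters are Kummer characters, and corestriction
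preserves the groups $X_1$. So it suffices to show that $X_1(F') = X(F')$
when $F'$ is a field containing $i$. For the $2$-primary part, this is
lemma \ref{torsion_free}. For an odd prime $p$, the lemma applies to
$F'(\mu_p)$. This field has degree prime to $p$ over $F'$, so
corestriction from it is surjective on $p$-primary parts.
\end{proof}

\subsection{Adjoining a variable}

\begin{lem} \label{variable}
The maps $W(F) \to W(F(t))$ and $W(F) \to W(F((t)))$ are isomorphisms.
\end{lem}
\begin{proof}
Let $\Omega = \bigcup_n F((t^{1/n}))$. Restriction identifies the
absolute Galois group of $\Omega$ with that of $F$, so $W(F) \to
W(\Omega)$ is an isomorphism. Hence both maps are injective.

Every character of $F((t))$ is the sum of a character of $F$ and a Kummer
character $[m,t]$. By proposition \ref{kummer_prop}, the second map is
surjective.

For the first map we use Faddeev's exact sequence
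\cite[section 6.9]{GS}
\[H^1(F, \Z/n) \to H^1(F(t), \Z/n) \to
\bigoplus_{P} \Hom_{F(P)}(\mu_n, \Z/n),\]
where $P$ runs through the closed points of the affine line and the last
arrow is given by the residues. Let $\theta$ be the image of $t$ in
$F(P)$. The character $\cores_{F(P)(t)/F(t)}[m, t - \theta]$ has residue
$m$ at $P$ and is unramified at the other points. Thus $X(F(t)) = X(F) +
X_0(F(t))$.
\end{proof}

\section{Is every character a corestriction?}

In this section we compute $W(F)$. Suppose that $i \notin F$, and set
\[C(F) = X(F)/\cores_{F(i)/F} X(F(i)).\]
Then $W(F)$ is the cokernel of the map $F^* \to C(F)$ given by $f \mapsto
(f)$. Let $D$ be the Galois module $\Q_2/\Z_2$ twisted by the sign
character of $F(i)/F$. There is an exact sequence
\begin{equation} \label{sign_seq}
0 \to D \to \Ind_{F(i)/F} (\Q_2/\Z_2) \to \Q_2/\Z_2 \to 0,
\end{equation}
whose two maps induce restriction and corestriction in cohomology. As
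$C(F)$ is killed by $2$, the connecting map gives an isomorphism
\begin{equation} \label{C_kernel}
C(F) \cong \ker\big(H^2(F, D) \to H^2(F(i), D)\big).
\end{equation}

\begin{lem} \label{pm_lem}
If $\Gal(F(\mu)/F) = \{\pm 1\}$, then $f \mapsto (f)$ induces an
isomorphism $F^*/N_{F(i)/F} F(i)^* \to C(F)$.
\end{lem}
\begin{proof}
Here $D \cong \mu$, so \eqref{C_kernel} identifies $C(F)$ with
$\Br(F(i)/F)$. The $2$-torsion subgroups in \eqref{sign_seq} form the
exact sequence
\[0 \to \Z/2 \to \Ind_{F(i)/F} \Z/2 \to \Z/2 \to 0,\]
whose connecting map is the cup product with $(-1)$. Hence $(f)$
corresponds to the class of the quaternion algebra $(-1, f)$. These
classes make up $\Br(F(i)/F)$, and $(-1, f)$ is split exactly when $f$ is
a norm from $F(i)$.
\end{proof}

For $F$ special, the lemma applies to $F_+$ and gives a
$\gamma$-equivariant isomorphism $B(F) \cong C(F_+)$. So restriction to
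$F_+$ defines a map
\[\delta : X(F) \to B(F)^\gamma.\]
Explicitly, $\delta(\chi)$ is the class of any $f \in F_+^*$ such that
$\chi_{F_+} - (f)$ is a corestriction from $E$.

\begin{thm} \label{W_thm}
If $F$ is not special, then $W(F) = 0$. If $F$ is special, then $\delta$
induces an isomorphism of $W(F)$ with the quotient of $B(F)^\gamma$ by
the image of $F^*$.
\end{thm}
\begin{proof}
If $\Gal(F(\mu)/F)$ is torsion free, then $W(F) = 0$ by lemma
\ref{torsion_free} and proposition \ref{kummer_prop}. If it is $\{\pm
1\}$, then $W(F) = 0$ by lemma \ref{pm_lem}.

Let $F$ be special. We must show that $C(F) \to C(F_+)^\gamma$ is an
isomorphism. By \eqref{C_kernel}, it is enough to prove that
\[H^2(L, D) \to H^2(L', D)^\gamma\]
is an isomorphism when $L'/L$ is $F_+/F$ or $E/F(i)$. The group $\Z_2$
has cohomological dimension $1$. By the Hochschild--Serre spectral
sequence, this map is therefore surjective, and its kernel is the
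cokernel of $\gamma - 1$ on $H^1(L', D)$.

This cokernel vanishes by a well-known argument of Tate. Set $u = 1 + q$.
Over $L'$ we have $D \cong \mu$, so $H^1(L', D) \cong L'^* \otimes
\Q_2/\Z_2$, and the action of $\gamma$ on the left corresponds to
$u^{-1}(\gamma \otimes 1)$ on the right. We thus need $\gamma \otimes 1 -
u$ to be surjective. Let $L''/L$ be a subextension of finite degree $e$.
On $L''^* \otimes \Q_2/\Z_2$ this operator divides $\gamma^e \otimes 1 -
u^e = 1 - u^e$. The latter is a nonzero integer, so it acts surjectively
on a divisible group. Passing to the limit over $L''$ completes the
proof.
\end{proof}

\begin{cor} \label{number_cor}
If $k$ is a number field, then $W(k) = 0$.
\end{cor}
\begin{proof}
We may assume that $k$ is special. Let $a \in k_+^*$ represent a class in
$B(k)^\gamma$. The quotient of any two conjugates of $a$ over $k$ is a
sum of two squares in $k_+$. So the sign of $a$ under a real embedding of
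$k_+$ depends only on the restriction of the embedding to $k$.
Multiplying by an element of $k^*$, we may assume that all these signs
are positive.

Every real embedding of $k(a)$ extends to a real embedding of $k_+$, so
the quaternion algebra $(-1, a)$ over $k(a)$ is ramified only at finite
places. Each finite place has infinite local degree in the
$\Z_2$-extension $k_+/k(a)$. By the Albert--Brauer--Hasse--Noether
theorem, $k_+$ splits $(-1, a)$. Thus $a$ is trivial in $B(k)$.
\end{proof}

\section{Approximation of characters}

\begin{thm} \label{approx_thm}
Let $\Sigma$ be a finite set of pairwise inequivalent nontrivial absolute
values of a field $K$. Then the maps
\[X(K) \to \prod_{v \in \Sigma} X(K_v) \qquad \text{and} \qquad
W(K) \to \prod_{v \in \Sigma} W(K_v)\]
have isomorphic cokernels. More precisely, a family of local characters
comes from $X(K)$ if and only if its class comes from $W(K)$.
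\end{thm}
\begin{proof}
It suffices to show that $X_0(K) \to \prod X_0(K_v)$ is surjective. Fix
$v \in \Sigma$, and let $\chi = \cores_{L/K_v}[m,f]$, where $L/K_v$ is a
finite field extension and $m$ is injective on $\mu_n$. By proposition
\ref{kummer_prop}, we only need to find an element of $X_0(K)$ which
restricts to $\chi$ at $v$ and to $0$ at the other members of $\Sigma$.

Let $A = K[T]/(\Phi_n(T))$, where $\Phi_n$ is the cyclotomic polynomial.
Let $m_0 : \mu_n \to \Q/\Z$ be the homomorphism over $A$ with $m_0(T) =
1/n$. Let $\zeta \in L$ be the root of unity with $m(\zeta) = 1/n$. Then
$T \mapsto \zeta$ defines a map $A \otimes_K K_v \to L$ which carries
$m_0$ to $m$. Its image is a factor $L_0$ of $A \otimes_K K_v$. By
\eqref{projection},
\[\chi = \cores_{A \otimes K_v/K_v}[m_0, g],\]
where $g$ has component $N_{L/L_0} f$ in $L_0$ and component $1$ in the
other factors.

By weak approximation, $A$ is dense in $\prod_{w \in \Sigma} A \otimes_K
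K_w$, and the $n$-th powers form an open subgroup of the units of this
product. So there is $g' \in A^*$ which, up to $n$-th powers, equals $g$
at $v$ and $1$ at each $w \neq v$. The character $\cores_{A/K}[m_0, g']$
has the required restrictions.
\end{proof}

In particular, $K$ has the weak Grunwald--Wang property whenever $W(K_v)
= 0$ for all $v$. Moreover, over any field, twice a family of local
characters comes from a global character.

\section{Counterexamples}

\subsection{One variable}

We need one fact about norms in residue characteristic $2$. It is an
elementary instance of Tate's observation that finite extensions become
almost unramified over a ramified $\Z_p$-extension \cite{Tate}.

\begin{lem} \label{unit_lem}
Let $F$ be a special field, complete for a real valued valuation $v$ with
$v(2) > 0$. If $a \in F_+$ and $v(a) > 0$, then $1 + a \in N(E^*)$.
\end{lem}
\begin{proof}
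Let $\zeta \in \mu$ have order $2^j \geq 8$, and put $\eta = \zeta +
\zeta^{-1}$. Then $v(\eta) = 2^{2-j} v(2)$, so for large $j$ we have
$v(a/\eta^2) > 0$. By Hensel's lemma there is $b \in F_+$ with $b + b^2 =
a/\eta^2$. Then
\[N(1 + \eta b \zeta) = 1 + \eta^2 b + \eta^2 b^2 = 1 + a. \qedhere\]
\end{proof}

\begin{thm} \label{Qt_thm}
Let $K = \Q(t)$ and $h = (t^2-2)/4$. The formula
\[v\Big(\sum_j (a_j + b_j t) h^j\Big) =
\min_j \big\{ v_2(a_j), \ v_2(b_j) + \tfrac12 \big\}\]
defines a discrete valuation of $K$, and the cokernel of $X(K) \to
X(K_v)$ is isomorphic to $\FF_2(s)^*/\FF_2(s)^{*2}$. In particular,
$K_v^{\ab}$ has infinite degree over $K_v K^{\ab}$.
\end{thm}
\begin{proof}
The $2$-adic valuation has a unique extension to $\Q(\mu)$, with residue
field $\FF_2$ and value group $\Z[1/2]$. Let $w$ be its Gauss extension
to $\Q(\mu)(t)$ with respect to the variable
\[\tau = (t - \sqrt 2)/2,\]
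and let $s$ be the residue of $\tau$. An element of $\Gal(\Q(\mu)/\Q)$
sends $\tau$ to $\tau$ or to $\tau + \sqrt 2$. It therefore preserves $w$
and acts trivially on the residue field $\FF_2(s)$.

We have $h = \tau(\tau + \sqrt 2)$ and $t = \sqrt 2 \, (1 + \sqrt 2 \,
\tau)$. So $h$ is a unit with residue $s^2$, and $w(t) = 1/2$. Write a
nonzero polynomial as $P(h) + t \, Q(h)$, where $P$ and $Q$ have rational
coefficients. Since $s^2$ is transcendental over $\FF_2$, the values of
$P(h)$ and $Q(h)$ are the minimal values of the coefficients of $P$ and
$Q$. In particular $P(h)$ and $t\,Q(h)$ have different values. This shows
that $w$ restricts to $v$ on $K$.

Let $F = K_v$. The decomposition group of $w$ is all of
$\Gal(\Q(\mu)/\Q)$, so $F$ is special. The field $E = F(\mu)$ contains
$\Q(\mu)(t)$ as a dense subfield, and has the same residue field and
value group. Define a homomorphism
\[\rho : E^* \to \FF_2(s)^*\]
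by letting $\rho(e)$ be the residue of $e/b$, where $b \in \Q(\mu)^*$ is
any element with $w(b) = w(e)$. This does not depend on $b$, because
$\Q(\mu)$ has residue field $\FF_2$.

The map $\rho$ is invariant under $\Gal(E/F)$, so $\rho(N(e)) =
\rho(e)^2$. Also $\rho(t) = 1$ and $\rho(h) = s^2$. The computation of
values above then shows that $\rho$ takes nonzero elements of $\Q[t]$
into $\FF_2(s^2)^*$. By density, $\rho(F^*)$ consists of squares. Thus
$\rho$ induces a map
\[\ov\rho : B(F) \to \FF_2(s)^*/\FF_2(s)^{*2}\]
which is trivial on $F^*$.

We claim that $\ov\rho$ is an isomorphism. Since $\tau \in F_+$, we have
$\rho(F_+^*) = \FF_2(s)^*$, so it is surjective. Suppose that $a \in
F_+^*$ and that $\rho(a)$ is a square. Multiplying $a$ by a square in
$F_+^*$, we may assume that $\rho(a) = 1$. Multiplying by the norm of an
element of $\Q(\mu)^*$, we may further assume that $w(a) = 0$. Now $a$ is
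a norm by lemma \ref{unit_lem}, which proves the claim.

As $\rho$ is Galois invariant, it follows that $\gamma$ acts trivially on
$B(F)$. Theorem \ref{W_thm} now gives $W(F) \cong
\FF_2(s)^*/\FF_2(s)^{*2}$. On the other hand, $W(K) = 0$ by lemma
\ref{variable} and corollary \ref{number_cor}. By theorem
\ref{approx_thm}, the cokernel of $X(K) \to X(K_v)$ is $W(F)$. Finally,
this cokernel is the character group of $\Gal(K_v^{\ab}/K_v K^{\ab})$.
\end{proof}

\begin{thm} \label{line_thm}
Let $k$ be a number field. Then $K = k(t)$ has the weak Grunwald--Wang
property if and only if no completion of $k$ is special. If some
completion of $k$ is special, the property fails for a single discrete
valuation.
\end{thm}
\begin{proof}
We have $W(K) = 0$ by lemma \ref{variable} and corollary
\ref{number_cor}. By theorem \ref{approx_thm}, the property holds if and
only if $W(K_v) = 0$ for every nontrivial absolute value $v$.

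Suppose that no completion of $k$ is special. If $v$ is nontrivial on
$k$, then $K_v$ contains a completion of $k$. So $K_v$ is not special,
and $W(K_v) = 0$. If $v$ is trivial on $k$, then $K_v$ is a Laurent
series field over a number field, and $W(K_v) = 0$ by lemma
\ref{variable} and corollary \ref{number_cor}.

Now suppose that a completion $k_0$ of $k$ is special. Since
$\Q_p(\mu)/\Q_p$ is unramified for odd $p$, the field $k_0$ is a finite
extension of $\Q_2$. We write $v_2$ for the valuation of its algebraic
closure $\ov k_0$. The residue field of $\Lambda = k_0(\mu)$ is finite.
Hence the maximal unramified subextension $k'$ of the $\Z_2$-extension
$(k_0)_+/k_0$ is finite over $k_0$, and $(k_0)_+/k'$ is totally ramified.
Write $k' = k_0(\omega)$, where $\omega$ is a root of unity of odd order.

Let $\pi$ be a uniformizer of the quadratic subextension of $(k_0)_+/k'$,
and let $\pi'$ be its conjugate over $k'$. This extension is wildly
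ramified, so $v_2(\pi' - \pi) > v_2(\pi)$. As the value group of
$\Lambda$ is dense, we may choose $b \in \Lambda$ with
\[v_2(\pi) < v_2(b) < v_2(\pi' - \pi).\]
Put $\theta = \omega + \pi$, and consider the disc
\[\Delta = \{\alpha \in \ov k_0 \mid v_2(\alpha - \theta) \geq v_2(b)\}.\]
An automorphism of $\ov k_0$ over $k'$ preserves $\Delta$. An
automorphism over $k_0$ which is nontrivial on $k'$ changes the residue
of $\theta$, and so does not preserve $\Delta$.

Let $w$ be the Gauss valuation of $\Lambda(t)$ with respect to $(t -
\theta)/b$. Its restriction $v$ to $K$ is discrete, since $\theta$ and
$b$ lie in a finite extension of $k_0$. Let $F = K_v$, which is also the
completion of $k_0(t)$. The group $\Gal(F(\mu)/F)$ is the decomposition
group of $w$ over $k_0(t)$. This is the stabilizer of $\Delta$, namely
$\Gal(\Lambda/k')$. So $F$ is special, and $\theta \in F_+$.

For $e \in E^*$, choose $\lambda \in \Lambda^*$ with $w(\lambda) = w(e)$.
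The residue of $e/\lambda$ is a rational function in the residue of $(t -
\theta)/b$. Let $\deg(e)$ be the degree of its numerator minus that of
its denominator. Then $\deg : E^* \to \Z$ is a locally constant
homomorphism, and for a polynomial in $\Lambda[t]$ it counts the roots in
$\Delta$ with multiplicity. By density, $\deg$ is invariant under
$\Gal(E/F)$. Hence it is even on $N(E^*)$.

If $\alpha \in \Delta$, then $v_2(\alpha - \omega) = v_2(\pi)$, so
$k'(\alpha)/k'$ has even ramification index. Thus $\alpha$ has an even
number of conjugates over $k'$, and they all lie in $\Delta$. It follows
that $\deg$ is even on $k_0(t)^*$, and by density on $F^*$.

Finally, let $a = t - \theta \in F_+^*$. We have
\[\frac{\gamma(a)}{a} = 1 + \frac{\pi - \pi'}{t - \theta},\]
and $w(t - \theta) = v_2(b)$. By lemma \ref{unit_lem}, the class of $a$
lies in $B(F)^\gamma$. Since $\deg(a) = 1$, it does not come from $F^*$.
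Therefore $W(F) \neq 0$ by theorem \ref{W_thm}.
\end{proof}

\subsection{Three variables}

Let $k$ be any special field, and let $k(\sqrt d)$ be the quadratic
subextension of $k_+/k$. For $k = \Q$ we may take $d = 2$. Let $S$ be the
affine Ch\^atelet surface
\[y^2 + z^2 = x^4 - d^2.\]
It is geometrically integral, so $F = k(S)$ is special, with the same
group $\Gamma$ as $k$. Set
\[\ell_1, \ell_2 = x \pm \sqrt d, \qquad
\ell_3, \ell_4 = x \pm i\sqrt d, \qquad \xi = y + iz.\]
Then $N(\xi) = \ell_1 \ell_2 \ell_3 \ell_4$. The element $e =
\xi/(\ell_1 \ell_3)$ therefore satisfies
\begin{equation} \label{e_norm}
N(e) = \ell_2/\ell_1 = \gamma(\ell_1)/\ell_1.
\end{equation}
So $\ell_1$ defines an element of $B(F)^\gamma$, and hence of $W(F)$.

\begin{prop} \label{chatelet_prop}
The class of $\ell_1$ in $W(k(S))$ does not come from $W(k)$.
\end{prop}
\begin{proof}
Suppose that it does. By theorem \ref{W_thm} we may write $\ell_1 = f a_0
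N(p)$, where $f \in F^*$, $p \in E^*$, and $a_0 \in k_+^*$ satisfies
$\gamma(a_0)/a_0 = N(e_0)$ for some $e_0 \in k(\mu)^*$. By
\eqref{e_norm}, the elements $e$ and $e_0 \gamma(p)/p$ have the same
norm. Hilbert's theorem 90 gives
\begin{equation} \label{e_trivial}
e = e_0 \cdot \frac{\gamma(p)}{p} \cdot \frac{c(r)}{r}
\end{equation}
for some $r \in E^*$. Choose a finite subextension $k'/k$ of $k(\mu)/k$
containing $i$, $\sqrt d$ and $e_0$, such that $p, r \in k'(S)$. Let $G =
\Gal(k'/k)$ and $M = k'(S)^*/k'^*$. We will contradict \eqref{e_trivial}
by constructing a $G$-invariant homomorphism $M \to \Q/\Z$ which is
nonzero on $e$.

Let $U \subset S$ be the open set where $x^4 \neq d^2$. The functions $x$
and $\xi$ identify $U_{k'}$ with the product of $\Gm$ and an affine line
with four points removed. So we have an exact sequence of $G$-modules
\[0 \to L \to M \to \Div(U_{k'}) \to 0,\]
where $L$ is the free abelian group on $\ell_1, \ell_2, \ell_3, \ell_4,
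\xi$. An element $g \in G$ permutes the $\ell_j$. It fixes $\xi$ if it
fixes $i$, and otherwise it sends $\xi$ to $\ell_1 \ell_2 \ell_3
\ell_4/\xi$. Hence
\[\epsilon(\ell_j) = 0, \qquad \epsilon(\xi) = 1/2\]
defines a $G$-invariant homomorphism $\epsilon : L \to \Q/\Z$, and
$\epsilon(e) = 1/2$.

The obstruction to extending $\epsilon$ to an invariant homomorphism on
$M$ lies in
\[H^1\big(G, \Hom(\Div(U_{k'}), \Q/\Z)\big) = \prod_Z \Hom(G_Z, \Q/\Z).\]
Here $Z$ runs through representatives for the orbits of prime divisors,
$G_Z$ is the stabilizer of $Z$, and the equality is Shapiro's lemma. A
character of $G_Z$ vanishes if it vanishes on each cyclic subgroup. So
the obstruction is zero if its restriction to each cyclic subgroup of $G$
is zero. It therefore suffices to find, for each $g \in G$, a
$g$-invariant extension of $\epsilon$.

We first lift $\epsilon$ to a $g$-invariant homomorphism $\lambda : L \to
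\Q$. Put $\lambda(\xi) = 1/2$. If $g$ fixes $i$, put $\lambda(\ell_j) =
0$ for all $j$. If $g(i) = -i$, then $g$ fixes one of $\sqrt d$ and $i
\sqrt d$, and so it fixes some $\ell_j$. Let $\lambda$ be $1$ on this
element and $0$ on the other three. Then $\lambda(g(\xi)) = 1 - 1/2 =
\lambda(\xi)$, so $\lambda$ is $g$-invariant in this case as well.

Now extend $\lambda$ arbitrarily to a homomorphism $M \to \Q$, average it
over the group generated by $g$, and reduce modulo $\Z$. The result is a
$g$-invariant extension of $\epsilon$.
\end{proof}

\begin{thm} \label{three_thm}
If $k$ is not special, then every extension of $k$ has the weak
Grunwald--Wang property. If $k$ is special, let $q$ be as in section
\ref{cyclo}, let $K = k(x,y,z)$, and let $v$ be the discrete valuation of
$K$ defined by $S$. Then $K_v$ has an unramified character of order $2q$
which is not the restriction of any character of $K$.
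\end{thm}
\begin{proof}
If $k$ is not special, then no extension of $k$ is special. The first
statement thus follows from theorems \ref{W_thm} and \ref{approx_thm}; it
is also contained in the results of \cite{Sal} and \cite{LR} quoted in
the introduction.

Let $k$ be special. By \eqref{e_norm} and lemma \ref{order_lem} below,
the class of $\ell_1$ in $W(k(S))$ is represented by a character $\chi$
of order dividing $2q$. There is an isomorphism of $k$-algebras $K_v
\cong k(S)((\pi))$, through which we regard $\chi$ as an unramified
character of $K_v$. By lemma \ref{variable}, the map $W(K) \to W(K_v)$ is
identified with $W(k) \to W(k(S))$. So by proposition
\ref{chatelet_prop}, $\chi$ does not come from $X(K)$.

Finally, $K(\mu_q)/K$ is quadratic. By the results quoted in the
introduction, every character of $K_v$ of order dividing $q$ comes from
$K$. Hence $\chi$ has order exactly $2q$.
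\end{proof}

\section{A descent lemma}

It remains to prove the bound on the order used in theorem
\ref{three_thm}. Let $F$ be special. Then $E_1 = F(\mu_{2q})$ is a
biquadratic extension of $F$, with group generated by $c$ and $\gamma$.
Put $F_1 = E_1 \cap F_+$.

\begin{lem} \label{order_lem}
Suppose that $a \in F_1^*$ and $e \in E_1^*$ satisfy $N(e) =
\gamma(a)/a$. Then the class of $a$ in $W(F)$ is represented by a
character of order dividing $2q$.
\end{lem}
\begin{proof}
Set $n = 2q$, $u = 1 + q$ and $m = 1 + q/2$. Then $m$ is odd and $u^2 - 1
= nm$. Let $g = e \, a^{-q/2}$ and $b = \gamma(g) \, g^u$. Since
$\gamma^2$ is trivial on $E_1$, we have
\[N(g) = \gamma(a) \, a^{-u}, \qquad N(b) = a^{-nm}, \qquad
\gamma(b) = b^u g^{-nm}.\]
Let $A = E_1[\beta]/(\beta^n - b)$. By the last two identities, $c$ and
$\gamma$ extend to endomorphisms of $A$ with
\[c(\beta) = a^{-m} \beta^{-1}, \qquad \gamma(\beta) = g^{-m} \beta^u.\]
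We have $c^2(\beta) = \beta$ and $\gamma^2(\beta) = b^{-m} \beta^{u^2} =
\beta$. By the first identity,
\[c\gamma(\beta) = c(g)^{-m} a^{-mu} \beta^{-u} =
\gamma(a)^{-m} g^m \beta^{-u} = \gamma c(\beta).\]
So $\Gal(E_1/F)$ acts semilinearly on $A$.

Let $\zeta \in E_1$ be a primitive $n$-th root of unity. Since $c(\zeta)
= \zeta^{-1}$ and $\gamma(\zeta) = \zeta^u$, this action commutes with
the $E_1$-automorphism $\beta \mapsto \zeta\beta$. By Galois descent, the
fixed algebra is a Galois algebra over $F$ with group $\Z/n$. Let $\chi
\in H^1(F, \Z/n)$ be its class.

To compute $\delta(\chi)$, fix an isomorphism $\mu \cong \Q_2/\Z_2$
taking $\zeta$ to $1/n$. It identifies the $2$-primary part of $X(E)$
with $E^* \otimes \Q_2/\Z_2$, the action of $c$ with $-c \otimes 1$, and
$\chi_E$ with $b \otimes \frac1n$. Write $\chi_{F_+} = (f) +
\cores_{E/F_+} \psi$, where $f \in F_+^*$. We may take $\psi$ to be
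$2$-primary, say $\psi = p \otimes \frac{1}{n'}$ with $p \in E^*$ and
$n'$ a power of $2$ divisible by $n$. Restricting to $E$ gives
\[b^{n'/n} = f^{n'/2} \cdot \frac{p}{c(p)} \cdot r^{n'}\]
for some $r \in E^*$. Taking norms, we find $a^{-mn'} = (f N(r))^{n'}$.
The only roots of unity of $2$-power order in $F_+$ are $\pm 1$, so
$a^{-m} = \pm f N(r)$. As $m$ is odd, $a$ and $f$ have the same class in
$B(F)$ modulo $F^*$. Thus $\chi$ represents the class of $a$.
\end{proof}

\begin{thebibliography}{Wan50}

\bibitem[AT68]{AT}
E.~Artin and J.~Tate, \emph{Class field theory}, W. A. Benjamin, New
York, 1968.

\bibitem[CTS87]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous
spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987),
148--205.

\bibitem[GS17]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois
cohomology}, second edition, Cambridge University Press, 2017.

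\bibitem[LR03]{LR}
F.~Lorenz and P.~Roquette, \emph{The theorem of Grunwald--Wang in the
setting of valuation theory}, Valuation theory and its applications,
vol.~II, Fields Inst. Commun. \textbf{33}, Amer. Math. Soc., 2003,
175--212.

\bibitem[Mik78]{Miki}
H.~Miki, \emph{On Grunwald--Hasse--Wang's theorem}, J. Math. Soc. Japan
\textbf{30} (1978), 313--325.

\bibitem[Sal82]{Sal}
D.~J. Saltman, \emph{Generic Galois extensions and problems in field
theory}, Adv. in Math. \textbf{43} (1982), 250--283.

\bibitem[Tat67]{Tate}
J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on
Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Wan48]{Wang48}
S.~Wang, \emph{A counter-example to Grunwald's theorem}, Ann. of Math.
(2) \textbf{49} (1948), 1008--1009.

\bibitem[Wan50]{Wang50}
S.~Wang, \emph{On Grunwald's theorem}, Ann. of Math. (2) \textbf{51}
(1950), 471--484.

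\end{thebibliography}

\end{document}
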